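# The length deficit of a polynomial lemniscate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among monic polynomials of degree $n$, the lemniscate $|p|=1$ is now known to be longest for $z^n-1$. We determine, up to absolute constants and for every monic polynomial, how far the length falls short of this maximum. We also solve the extremal problem in high degree when the unit circle is replaced by an arbitrary $C^2$ Jordan curve.

## 1. Introduction

Throughout, $p$ is a monic polynomial of degree $n\ge2$, with zeros $a_1,\dots,a_n$ and critical points $\zeta_1,\dots,\zeta_{n-1}$, listed with multiplicity. We write $\ell$ for length, $E(p)=\{z:|p(z)|=1\}$, and
$$L_n=\ell(E(z^n-1))=\int_{-\pi}^{\pi}|1-e^{it}|^{1/n-1}\,dt=2n+4\log2+O(1/n).$$
Since $|1-e^{it}|\le|t|$, we have $L_n\ge 2n$.

### Previous results

Erdős, Herzog and Piranian [3] conjectured that $\ell(E(p))\le L_n$. Eremenko and Hayman [4] proved the bound $9.173n$ and settled the case $n=2$. Danchenko [2] obtained $2\pi n$, and Fryntov and Nazarov [5] obtained $2n+O(n^{7/8})$ and local maximality of $z^n-1$. Tao [9] proved the conjecture for all sufficiently large $n$. The best result to date is the following theorem. Its proof is computer-assisted and uses Dahlke's solution of the cubic case.

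**Theorem Z** (Zhang [10, Theorem 1.1]). *In every degree, $\ell(E(p))\le L_n$. Equality holds exactly for $p=(z-b)^n+w$ with $|w|=1$.*

So no bound depending only on $n$ can be improved further, and the remaining question is the size of the deficit $L_n-\ell(E(p))$. Fryntov and Nazarov bounded it from below near $z^n-1$, with the constant and the neighbourhood depending on $n$. Tao [9, Heuristic 1.1] predicted its order of magnitude. The proofs in [9] and [10] contain deficit estimates for candidate maximizers, whose critical values lie on the unit circle. I know of no earlier estimate of the correct order for all polynomials.

### New results

Put
$$\delta(p,b)=\sum_{j=1}^{n-1}\log(1+|\zeta_j-b|),\qquad \delta(p)=\min_{b\in E(p)}\delta(p,b).$$
Thus $\delta(p)=0$ exactly for the extremal polynomials in Theorem Z.

**Theorem 1.** *There are absolute constants $c,C>0$ such that, for every $n\ge2$ and every monic $p$ of degree $n$,*
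$$L_n-C\,\delta(p)\ \le\ \ell(E(p))\ \le\ L_n\,e^{-c\,\delta(p)/n}.$$
*In particular, $L_n-\ell(E(p))$ is comparable to $\min(n,\delta(p))$, with absolute constants.*

The upper bound is strictly stronger than Theorem Z for every non-extremal polynomial. The lower bound shows that the gain has the right order for each individual polynomial.

The method does not use the symmetry of the circle. For a regular $C^2$ Jordan curve $\Gamma$ and $w\in\Gamma$, let
$$L_n(\Gamma,w)=\int_\Gamma|u-w|^{1/n-1}\,|du|.$$
This is the length of the preimage of $\Gamma$ under $z^n+w$.

**Theorem 2.** *There is an absolute constant $c>0$ with the following property. For every regular $C^2$ Jordan curve $\Gamma$ there are $n_0(\Gamma)$ and $C(\Gamma)$ such that every monic $p$ of degree $n\ge n_0(\Gamma)$ satisfies:*

*(a) $\ell(p^{-1}(\Gamma))\ge L_n(\Gamma,p(b))-C(\Gamma)\,\delta(p,b)$ for every $b\in p^{-1}(\Gamma)$;*

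*(b) $\ell(p^{-1}(\Gamma))\le L_n(\Gamma,p(b))-c\min(n,\delta(p,b))$ for some $b\in p^{-1}(\Gamma)$.*

*Consequently the maximal length of $p^{-1}(\Gamma)$ is $\max_{w\in\Gamma}L_n(\Gamma,w)$. It is attained exactly by the polynomials $(z-b)^n+w$ with a maximizing $w\in\Gamma$.*

The threshold $n_0$ must depend on $\Gamma$, as we show in Section 7. There we also derive Tao's predicted estimate for connected lemniscates:

**Corollary 3.** *Suppose that $E(p)$ is connected and that the coefficient of $z^{n-1}$ vanishes. Then $L_n-\ell(E(p))$ is comparable, with absolute constants, to*
$$\|p\|=\sum_j|\zeta_j|+n\,\big||p(0)|-1\big|^{1/n}.$$

### Dependence on earlier work

The proof of Theorem 2 relies only on classical facts. In particular, it gives a short proof of Tao's theorem. Theorem Z and the local estimate of [5] are used only for the upper bound of Theorem 1, and hence for Corollary 3, in the finitely many degrees below $n_0$. I do not reprove them in those degrees.

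The use of Stokes' formula and the averaging that produces the factor $1/\pi$ come from [5]. Step 3 of Section 4 is a variant of [9, Theorem 1.3]. The first two sources of gain in Section 5 are Tao's "dispersion" and "origin repulsion".

The main new ingredient is an exact comparison with the model polynomial, in Lemma 5 and Step 2 of Section 4. It makes the total error $O(\delta\sqrt{(\log n)/n})$, however small $\delta$ is.

## 2. Preliminaries

We write $|S|$ for area, $D(a,r)$ for an open disc, $D_r=D(0,r)$, and $x_\pm=\max(\pm x,0)$. Integrals without a differential are with respect to area. Put
$$m=n-1,\qquad s=1/n,\qquad \omega(x)=\min(1,(x-1)_+).$$
Thus $\omega=0$ on $[0,1]$ and $\omega=1$ on $[2,\infty]$.

We use three standard facts. Pólya's inequality (see [8, Theorem 5.3.5]) says that a monic $q$ of degree $d\ge1$ satisfies
$$|\{|q|\le t\}|\le\pi t^{2/d}.\tag{1}$$
By rearrangement,
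$$\int_S|z-a|^{-1}\le2\sqrt{\pi|S|}.\tag{2}$$
If $h$ is rational of degree at most $n$ and $F\ge0$, then a change of variables gives
$$\int_{\mathbb C}|h'|^2F(h)\le n\int_{\mathbb C}F.\tag{3}$$

The next lemma is of a classical type, going back to de Bruijn–Springer [1] and Mahler [6].

**Lemma 4.** *For every $t>0$,*
$$\sum_j\log^+\frac{|\zeta_j|}t\le\sum_i\log^+\frac{|a_i|}t.\tag{4}$$
*If $p(0)=0$, then also*
$$\sum_i\log(1+|a_i|)\le2\,\delta(p,0).\tag{5}$$

*Proof.* Write $M_t(q)=\sum_{q(a)=0}\log^+(|a|/t)$. Let $\Lambda$ be a linear map that takes monic polynomials of degree $d$ to monic polynomials of degree $d'$. Suppose that it takes those with all zeros in $\overline{D_t}$ to polynomials with all zeros in $\overline{D_{t'}}$. We claim that $M_{t'}(\Lambda q)\le M_t(q)$ for every monic $q$ of degree $d$.

Form $q^*$ from $q$ by replacing each factor $z-a$ with $|a|>t$ by $(\bar az-t^2)/t$. Then $q^*$ has all its zeros in $\overline{D_t}$, its leading coefficient has modulus $e^{M_t(q)}$, and $|q|\le|q^*|$ for $|z|\ge t$. For $|\lambda|<1$, the polynomial $q^*-\lambda q$ has degree $d$ and no zeros in $|z|>t$. So $\Lambda q^*-\lambda\Lambda q$ has no zeros in $|z|>t'$. Hence $|\Lambda q|\le|\Lambda q^*|$ for $|z|\ge t'$. Jensen's formula on $|z|=t'$ proves the claim.

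Taking $\Lambda q=q'/n$ and $t'=t$ gives (4), by the Gauss–Lucas theorem.

Next take $d=n-1$ and $\Lambda q=n\int_0^zq$. Suppose that $\int_0^aq=0$ with $a\ne0$. Then $q$ is apolar to
$$\int_0^a(z-u)^{n-1}du=\frac{z^n-(z-a)^n}{n},$$
whose zeros lie on the line $|z|=|z-a|$. By Grace's theorem [7, Chapter 3], a closed half-plane containing all zeros of one of two apolar polynomials contains a zero of the other. So $q$ has a zero with $|z-a|\le|z|$, and this zero has modulus at least $|a|/2$.

We may therefore take $t'=2t$. With $q=p'/n$ this gives $M_{2t}(p)\le M_t(p')$ for all $t>0$. Since
$$\log(1+x)=\int_0^\infty\log^+(x/t)\,\frac{dt}{(1+t)^2},$$
we obtain $\sum_i\log(1+|a_i|)\le\sum_j\log(1+2|\zeta_j|)\le2\delta(p,0)$. ∎

### Setting for Sections 3–5

Let $G$ be the interior of $\Gamma$. Fix a compactly supported $C^1$ vector field $N:\mathbb C\to\mathbb C$ with $|N|\le1$ that equals the outer unit normal on $\Gamma$. Fix $T\ge1$ such that $\operatorname{supp}N\cup\overline G\subset D(w,T)$ for all $w\in\Gamma$. We assume that
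$$R:=T^{1/n}\le2.$$
For the unit circle we can take $T=4$, so this assumption holds for all $n\ge2$. Constants in $O(\cdot)$ and $\lesssim$ depend only on $\Gamma$ and these fixed choices.

Let $E=p^{-1}(\Gamma)$ and $b\in E$. Translating the source and the target, we assume that
$$b=0,\qquad p(0)=0\in\Gamma.$$
The $a_i$ now denote the zeros of this translated polynomial. Put
$$L=L_n(\Gamma,0),\qquad \eta=\min(1,\delta(p,0)/n),\qquad\Omega=\{|p|<T\}.$$
If $\eta=0$, then $p=z^n$ and $\ell(E)=L$, so there is nothing to prove. We assume $\eta>0$.

Define
$$\varphi=\frac{p'}p=\sum_i\frac1{z-a_i},\qquad\psi=\frac{p''}{p'}=\sum_j\frac1{z-\zeta_j},$$
$$\Theta=\psi-(1-s)\varphi=\frac{\varphi'}\varphi+s\varphi .$$
The function $\Theta$ vanishes identically for the model $z^n$.

By (1), $|\Omega|\le\pi R^2$. By (2), (3) and Cauchy–Schwarz,
$$\int_S(|\varphi|+|\psi|)\lesssim n|S|^{1/2},\qquad\int_S|p'|\lesssim\sqrt n\,|S|^{1/2}\qquad(S\subset\Omega).\tag{6}$$

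## 3. The region where $p$ resembles $z^n$

**Lemma 5.** *There is a compactly supported Lipschitz function $\chi:\mathbb C\to[0,1]$, vanishing near the zeros of $pp'$, such that, with $B=\{z\in\Omega:\chi(z)<1\}$,*
$$|B|\lesssim\eta^2,\qquad\int_\Omega\big(\chi|\Theta|+|\nabla\chi|\big)\lesssim\eta\sqrt n .$$

*Proof.* If $\eta\ge1/6$, take $\chi=0$. Otherwise put $\alpha_i=\min(1,|a_i|)$. Since $\alpha_i\le\log_2(1+|a_i|)$, inequality (5) gives
$$\sum_i\alpha_i\le3n\eta\le n/2.\tag{7}$$
Define
$$g=\frac{z\varphi}n=1+\frac1n\sum_i\frac{a_i}{z-a_i},$$
$$\chi=\omega(4|g|)\;\omega\Big(\frac{|z|}\eta\Big)\,\Big(1-\omega\Big(\frac{|z|}3\Big)\Big)\prod_{a_i\ne0}\omega\Big(\frac{n|z-a_i|}{\alpha_i}\Big).$$
Every critical point of $p$ is a zero of $p$ or of $g$. Hence $\chi$ vanishes near all zeros of $pp'$.

*The area of $B$.* The set $B$ is covered by the following three sets.

First, the discs $D_{2\eta}$ and $D(a_i,2\alpha_i/n)$ have total radius $O(\eta)$ by (7). So their total area is $O(\eta^2)$.

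Second, consider $\Omega\setminus D_3$. Let $k$ be the number of zeros with $|a_i|>1$, so that $k\le3n\eta\le n/2$. If $k=0$, then $|p|\ge2^n\ge T$ outside $D_3$, and the set is empty. If $k\ge1$, then $\prod_{|a_i|>1}|z-a_i|\le T2^{-n/2}$ on it. By (1),
$$|\Omega\setminus D_3|\le\pi T^{2/k}2^{-n/k}\lesssim(k/n)^2\lesssim\eta^2.$$

Third, let $S=\{z\in D_3:|g|<1/2\}$. On $D_3$ we have
$$\frac{|a_i|}{|z-a_i|}\le\alpha_i\Big(1+\frac3{|z-a_i|}\Big).$$
By (2) and (7), $\frac12|S|\le\int_S|g-1|\lesssim\eta|S|^{1/2}$. So $|S|\lesssim\eta^2$.

*The gradient.* The first factor of $\chi$ contributes at most $4\int_{B\cap\{|g|<1/2\}}|g'|$. By (3) and Cauchy–Schwarz, this is $O(\sqrt{n|B|})=O(\eta\sqrt n)$. The third factor contributes $O(|\Omega\setminus D_3|)$. The others contribute $O(\eta+\sum_i\alpha_i/n)=O(\eta)$.

*The term with $\Theta$.* With $v_i=1/(z-a_i)$ we have
$$\varphi\Theta=\varphi'+\frac{\varphi^2}n=\frac1n\Big(\sum_i v_i\Big)^2-\sum_i v_i^2 .$$
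The right side is unchanged when the same number is subtracted from all the $v_i$. Subtracting $1/z$ gives $|\varphi\Theta|\le2\sum_i|v_i-1/z|^2$. Where $\chi>0$ we have $|\varphi|\ge n/(4|z|)$, and therefore
$$|\Theta|\le\frac8n\sum_i\frac{|a_i|^2}{|z|\,|z-a_i|^2}.$$

Integrate the $i$-th summand over $\{|z|\le6,\ |z-a_i|\ge\alpha_i/n\}$, which contains the support of $\chi$. If $0<|a_i|\le12$, the substitution $z=a_iy$ bounds the integral by
$$|a_i|\int_{|y-1|\ge1/(12n)}\frac{1}{|y|\,|y-1|^2}\lesssim\alpha_i\log n.$$
If $|a_i|>12$, the integral is at most $\int_{D_6}4/|z|\lesssim\alpha_i$. By (7), $\int\chi|\Theta|\lesssim\eta\log n\lesssim\eta\sqrt n$. ∎

## 4. The comparison inequality

**Proposition 6.** *We have $L=2nR+O(1)$. Moreover, there is $C_0=C_0(\Gamma)$ such that every Lipschitz $f:\mathbb C\to[0,1]$ with $f=1$ on $E$ satisfies*
$$\ell(E)\le\frac{L}{2\pi mR}\int_\Omega f|\psi|+C_0\Big(\eta\sqrt{n\log n}+\int|\nabla f|\Big).$$

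*Proof.* We regard vector fields as complex functions, so that $\operatorname{div}X=2\operatorname{Re}\partial X$, where $\partial=\partial/\partial z$. For meromorphic $h$ put $e_h=|h|/h$. Away from the zeros and poles of $h$,
$$2\partial e_h=-e_h\,h'/h.\tag{8}$$
Write $V=\int|\nabla f|$.

**Step 1: Stokes' formula.** The field $X=e_{p'}N(p)$ satisfies $|X|\le1$. Along $E$, away from critical points, it is the outer unit normal of $U=p^{-1}(G)\subset\Omega$. By (8),
$$J:=\mathbf 1_U\operatorname{div}X=\mathbf 1_U\big(|p'|\,(\operatorname{div}N)(p)-\operatorname{Re}(\psi X)\big).\tag{9}$$
The divergence theorem gives
$$\ell(E)=\int fJ+O(V).\tag{10}$$
The critical points cause no difficulty. Cutting them off at scale $\epsilon$ produces a gradient term $O(\epsilon)$, and $J$ is integrable.

**Step 2: the part weighted by $\chi$.** Substitute $\psi=(1-s)\varphi+\Theta$ in (9), and use $\varphi X=|p'|N(p)/p$. This gives
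$$J=|\varphi|K_0(p)+O(\mathbf 1_\Omega|\Theta|),\tag{11}$$
where
$$K_0(w)=\mathbf 1_G\,|w|\Big(\operatorname{div}N-(1-s)\operatorname{Re}\frac{N}w\Big)=\mathbf 1_G\,|w|^{2-s}\operatorname{div}\big(|w|^{s-1}N\big).$$
We have $K_0=O(1)$. Let $k_0(t)$ be its mean over the circle $|w|=t$. The divergence theorem in $G$ gives
$$2\pi\int_0^Tk_0(t)\,t^{s-1}dt=\int_\Gamma|w|^{s-1}|dw|=L.\tag{12}$$
Here cutting off the origin at scale $\epsilon$ costs $O(\epsilon^s)$, which tends to zero.

Since $\Gamma$ is $C^2$, the domain $G$ agrees on $|w|=t$ with the half-plane $\operatorname{Re}(N(0)\bar w)<0$, except on a set of angular measure $O(t)$. Also $N(w)=N(0)+O(t)$, and the mean of $(\cos y)_-$ is $1/\pi$. Hence
$$k_0(t)=\frac{1-s}\pi+O(t)\qquad(0<t<T),$$
uniformly in the base point on $\Gamma$. By (12), $L=2nR+O(1)$. Therefore
$$\kappa:=\frac L{2\pi nR}=\frac1\pi+O(s).$$

Put $K=K_0-\kappa\mathbf 1_{D_T}$, and let $k(t)$ be its circular mean. Then $K=0$ outside $D_T$, $k(t)=O(s+t)$, and $\int_0^Tk(t)t^{s-1}dt=0$. It follows that the real functions
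$$A(t)=t^{-s}\int_0^tk(\tau)\tau^{s-1}d\tau,\qquad H(te^{iy})=\int_0^y\big(K(te^{i\tau})-k(t)\big)\,d\tau$$
are $O(1)$, uniformly in $n$, and vanish for $t\ge T$. The function $H$ is well defined because its integrand has mean zero. They satisfy
$$tA'+sA=k,\qquad \partial_yH=K-k.$$

Consider the field
$$Y=e_\varphi\,\big(A(|p|)+iH(p)\big).$$
It is $O(1)$ and vanishes outside $\Omega$. Away from the zeros of $pp'$, use the local coordinate $x+iy=\log p$. The derivatives in the directions $e_\varphi$ and $ie_\varphi$ are then $|\varphi|\partial_x$ and $|\varphi|\partial_y$. By (8), $2\partial e_\varphi=s|\varphi|-e_\varphi\Theta$. So, with $t=|p|$,
$$\operatorname{div}Y=|\varphi|\,(tA'+\partial_yH+sA)-\operatorname{Re}(\Theta Y)=|\varphi|K(p)-\operatorname{Re}(\Theta Y).$$
This holds in the sense of distributions, because $A$ is locally Lipschitz in $x$, $H$ is Lipschitz in $y$, and no other derivative of either occurs.

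Test this identity against $f\chi$. By Lemma 5,
$$\int f\chi|\varphi|K(p)=O(\eta\sqrt n+V).$$
Together with (11), this gives
$$\int f\chi J=\kappa\int_\Omega f\chi|\varphi|+O(\eta\sqrt n+V).\tag{13}$$

**Step 3: the part weighted by $1-\chi$.** Put $\xi=N(p)e_{p'}/e_\psi$. Then $|\xi|\le1$ and $\psi X=|\psi|\xi$. By (9), (6) and Lemma 5,
$$\int f(1-\chi)J\le\int_Bf(1-\chi)|\psi|(\operatorname{Re}\xi)_-+O(\eta\sqrt n).\tag{14}$$
Let $\lambda=\sqrt n/\eta$ and
$$W=f\,(1-\chi)\;\omega\Big(\frac{|\psi|}\lambda\Big)\Big(1-\omega\Big(\frac{|\psi|}{n\lambda}\Big)\Big).$$

We may replace $f(1-\chi)$ by $W$ on the right of (14), at a cost $O(\eta\sqrt n)$. Indeed, the part of $B$ where $|\psi|<2\lambda$ contributes at most $2\lambda|B|\lesssim\eta\sqrt n$. For the part $S$ where $|\psi|>n\lambda$, estimate (6) gives
$$n\lambda|S|\le\int_S|\psi|\lesssim n|S|^{1/2}.$$
Thus $|S|^{1/2}\lesssim1/\lambda$ and $\int_S|\psi|\lesssim n/\lambda=\eta\sqrt n$.

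Within $\Omega$, the function $W$ vanishes outside $B'=\{z\in B:\lambda\le|\psi|\le2n\lambda\}$. By (3), $\int_{B'}|\psi'/\psi|^2\le2\pi n\log(2n)$. Cauchy–Schwarz and Lemma 5 now give
$$\int_{B'}\Big|\frac{\psi'}\psi\Big|\lesssim\eta\sqrt{n\log n},\qquad\int_\Omega|\nabla W|\lesssim\eta\sqrt{n\log n}+V.\tag{15}$$

Let $\Phi$ be a fixed periodic primitive of $(\cos y)_--1/\pi$, and define $P(re^{iy})=r\Phi(y)$. The function $P$ is Lipschitz on $\mathbb C$. Its derivative at $\xi$ along the vector $i\xi$ is $(\operatorname{Re}\xi)_--|\xi|/\pi$.

The derivative of $\arg p'$ in the direction $ie_\psi$ equals $|\psi|$. So the derivative of $\xi$ in that direction is
$$-i|\psi|\xi+O\big(|p'|+|\psi'/\psi|\big).$$
By (8), $|\operatorname{div}(ie_\psi)|\le|\psi'/\psi|$. Hence the bounded field $Z=ie_\psi P(\xi)$ satisfies, almost everywhere,
$$|\psi|(\operatorname{Re}\xi)_-=\frac{|\psi||\xi|}\pi-\operatorname{div}Z+O\big(|p'|+|\psi'/\psi|\big).$$

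The field $WZ$ is Lipschitz with compact support in $\Omega$. Multiply the last identity by $W$ and integrate by parts over $\Omega$. Using (6), (14) and (15), we obtain
$$\int f(1-\chi)J\le\frac1\pi\int_\Omega f(1-\chi)|\psi|+O\big(\eta\sqrt{n\log n}+V\big).\tag{16}$$

**Step 4: adding the two parts.** Put
$$\kappa'=\frac{\kappa}{1-s}=\frac L{2\pi mR}=\frac1\pi+O(s).$$
In (13), use $\kappa|\varphi|\le\kappa'(|\psi|+|\Theta|)$ and Lemma 5. In (16), replace $1/\pi$ by $\kappa'$, at a cost $O(s\int_B|\psi|)=O(\eta)$. Adding the two estimates and using (10) proves the proposition. ∎

### Proof of Theorem 2(a)

Only the assumption $R\le2$ is needed here. If $\eta\ge1/8$, the claim is trivial because $L=O(n)$. Let $\eta<1/8$, so that $n\eta=\delta(p,0)$.

By (6) and (9), the integrals of $|J|$ and $|\varphi|$ over $B$ are $O(n\eta)$. So (10) and (13) with $f=1$ give
$$\ell(E)=\kappa\int_\Omega|\varphi|+O(n\eta).$$
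Let $R'=Re^{-4\eta}$, so that $1/2<R'\le2$. For $|z|<R'$, inequality (5) gives
$$|p(z)|<R'^{\,n}\prod_i(1+|a_i|)^2\le T.$$
Thus $D_{R'}\subset\Omega$. By the argument principle on circles centred at $0$, and by (7),
$$\int_{\Omega}|\varphi|\ge2\pi\sum_i(R'-|a_i|)_+\ge2\pi\Big(nR'-2\sum_i\min(1,|a_i|)\Big)\ge2\pi nR-O(n\eta).$$
Since $2\pi nR\kappa=L$, we get $\ell(E)\ge L-O(\delta(p,0))$. ∎

## 5. Proof of Theorem 2(b)

Choose a critical point $\zeta_*$ that minimizes
$$\sigma=\sum_j\min(1,|\zeta_j-\zeta_*|).$$
Let $b$ be a point of $E$ nearest to $\zeta_*$, and normalize as in Section 2, so that $b=0$. Put
$$r=\min(1,|\zeta_*|),\qquad M=\sum_j\log^+\frac{|\zeta_j|}8,\qquad u_j=\frac1{z-\zeta_j},$$
$$\Delta=L-\ell(E)+C_0\,\eta\sqrt{n\log n}.$$

Take $n$ so large that $L/(2\pi mR)\ge1/4$. For $f$ as in Proposition 6 and $x\ge0$, we then have the implication
$$\int_\Omega f|\psi|\le2\pi mR-x\quad\Longrightarrow\quad\Delta\ge\frac x4-C_0\int|\nabla f|.\tag{17}$$
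We shall repeatedly use
$$1\le R\le2,\qquad|\Omega|\le\pi R^2,\qquad\int_\Omega|u_j|\le2\pi R,\qquad\int_{\mathbb C}(|u_j|-1/R)_+=\pi R.$$
Below, $c_1,c_2,\dots$ are positive absolute constants.

**(i) $\Delta\ge c_1\sigma$.** We first show that
$$\int_\Omega|u_j+u_k|\le4\pi R-\frac\pi{32}\min(1,|\zeta_j-\zeta_k|).\tag{18}$$
This is clear if $\zeta_j=\zeta_k$. Otherwise, for this computation only, choose coordinates in which $\zeta_j=0$ and $\zeta_k=d>0$. Let $\rho=\min(1,d)$. The function
$$F=(|u_j|-1/R)_++(|u_k|-1/R)_+-(|u_j+u_k|-2/R)_+$$
is nonnegative, and
$$\int_\Omega|u_j+u_k|\le\frac2R|\Omega|+\int_{\mathbb C}(|u_j+u_k|-2/R)_+\le4\pi R-\int_{\mathbb C}F.$$

On the disc $D(\rho/4,\rho/4)$ we have $3|z|^2\le2d\operatorname{Re}z$. This is equivalent to $|2z-d|\le|z-d|$, that is, to $|u_j+u_k|\le|u_j|$. On the same disc, $|u_j|\ge2$ and $|u_k|\ge1/d$. Hence
$$F\ge\max(1/R,|u_k|)\ge\frac1{2\rho}$$
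there. So $\int F\ge\pi\rho/32$, which proves (18).

Since $\psi=\frac1{2m}\sum_{j,k}(u_j+u_k)$, the choice of $\zeta_*$ gives
$$\int_\Omega|\psi|\le2\pi mR-\frac{\pi\sigma}{64}.$$
Apply (17) with $f=1$.

**(ii) $\Delta\ge c_2nr$.** If $\sigma\ge mr/8$, this follows from (i). Otherwise $r>0$, and at least $m/2$ critical points lie within distance $r/4$ of $\zeta_*$.

Take $f=\omega(2|z-\zeta_*|/r)$. Then $f=1$ on $E$, $f=0$ on $D(\zeta_*,r/2)$, and $\int|\nabla f|\le2\pi r$. For each of those critical points we have $|u_j|\ge4/(3r)$, and hence $|u_j|-1/R\ge1/(3r)$, on $D(\zeta_*,r/2)$. Therefore
$$\int_\Omega f|u_j|\le\frac{|\Omega|}R+\int_{\mathbb C}f\,(|u_j|-1/R)_+\le2\pi R-\frac{\pi r}{12}.$$
By (17), $\Delta\ge\pi mr/96-2\pi C_0r$. This proves (ii) for $n\ge n_0(\Gamma)$.

Put $\sigma_1=\sum_j\min(1,|\zeta_j|)$. Since $\sigma_1\le\sigma+mr$, estimates (i) and (ii) give
$$\Delta\ge c_3\sigma_1.\tag{19}$$

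**(iii) $\Delta\ge c_4\min(n,M)$.** If $\sigma_1\ge m/2$, this follows from (19). Otherwise at least $m/2$ critical points lie in $D_1$.

Let $k$ be the number of zeros with $|a_i|>8$. We have $k<n$ because $p(0)=0$. For $z\in D_4$, inequality (4) gives
$$\prod_{|a_i|>8}|z-a_i|\ge\prod_{|a_i|>8}\frac{|a_i|}2\ge4^ke^M\ge R^ke^M.$$
So on $\Omega\cap D_4$ the product of the other $n-k$ factors of $p$ has modulus at most $R^{n-k}e^{-M}$. By (1), $|\Omega\cap D_4|=\pi R_1^2$ with $R_1\le Re^{-M/n}$.

For $\zeta_j\in D_1$ we have $|u_j|\le1/3$ outside $D_4$. Together with (2), this gives
$$\int_\Omega|u_j|\le2\pi R_1+\frac\pi3(R^2-R_1^2)\le2\pi R-\frac{2\pi}3(R-R_1).$$
Also $R-R_1\ge1-e^{-M/n}\ge\frac12\min(1,M/n)$. Summing over $j$ and applying (17) with $f=1$ proves (iii).

**Conclusion.** For $x\ge0$ we have $\log(1+x)\le3\min(1,x)+\log^+(x/8)$. Hence
$$n\eta=\min(n,\delta(p,0))\le3\sigma_1+\min(n,M).$$
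By (19) and (iii), $\Delta\ge c_5n\eta$. For $n\ge n_0(\Gamma)$ it follows that
$$L-\ell(E)\ge\big(c_5n-C_0\sqrt{n\log n}\big)\eta\ge\tfrac12c_5\,n\eta .$$
This is (b). The last assertion of Theorem 2 follows, because $\delta(p,b)=0$ exactly when $p=(z-b)^n+p(b)$. ∎

## 6. Proof of Theorem 1

Let $\Gamma$ be the unit circle, so that $L_n(\Gamma,w)=L_n$ for all $w\in\Gamma$. We return to the untranslated polynomial, and write $E=E(p)$ and $\delta=\delta(p)$.

The lower bound is Theorem 2(a), which for the circle was proved for all $n\ge2$. For the upper bound we distinguish three cases.

**Case 1: $\delta\ge9n$.** For $z\in E$ we have $\prod_i|z-a_i|=1$. Applying (4) with the origin moved to $z$, we get
$$\sum_i\log^+\frac1{|z-a_i|}=\sum_i\log^+|z-a_i|\ge\sum_j\log^+|z-\zeta_j|\ge\delta-n\log2.$$
By the arithmetic–geometric mean inequality, $x=\operatorname{Re}z$ satisfies
$$\frac1n\sum_i\big(|x-\operatorname{Re}a_i|^{-1/2}-1\big)_+\ge\frac{e^{\delta/(2n)}}{\sqrt2}-1\ge\frac12e^{\delta/(2n)}.$$
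The integral of the left side over $x\in\mathbb R$ equals $2$. So the projection of $E$ on the real axis has measure at most $4e^{-\delta/(2n)}$. The same holds for the imaginary axis.

Every line meets $E$ in at most $2n$ points. Integrating $|dz|\le|dx|+|dy|$, as in [4, Lemma 2], gives
$$\ell(E)\le16n\,e^{-\delta/(2n)}\le8L_ne^{-\delta/(2n)}\le L_ne^{-\delta/(4n)}.$$

When $\delta\le9n$, it suffices to prove
$$L_n-\ell(E)\ge c'\delta\tag{20}$$
with an absolute $c'>0$, because $L_n=O(n)$ and $1-x\le e^{-x}$.

**Case 2: $\delta\le9n$ and $n\ge n_0$.** Here (20) follows from Theorem 2(b), since $\min(n,\delta(p,b))\ge\delta/9$ for every $b\in E$.

**Case 3: $\delta\le9n$ and $n<n_0$.** There are finitely many such degrees, so we may fix $n$ and let $c'$ depend on it. We use Theorem Z and two published facts.

- [4, Lemma 4]: $\ell(E(p))$ is a continuous function of the coefficients of $p$.
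- [5, §6, last display with $r=a^{2/3}$]: there is $\gamma_n>0$ with the following property. Let $p=z^n-1+\sum_{k=2}^n\beta_kz^{n-k}$ with $\beta_n$ real, and suppose that $a=\max_k|\beta_k|^{1/k}$ is sufficiently small in terms of $n$. Then $\ell(E(p))\le L_n-\gamma_na$.

In the situation of the second fact, all zeros of $p+1$ and of $p'$ lie in $|z|\le2a$. The zeros of $p+1$ belong to $E(p)$, so $\delta(p)\le4na$. Hence
$$L_n-\ell(E(p))\ge\frac{\gamma_n}{4n}\,\delta(p).\tag{21}$$

Suppose that (20) fails for every $c'>0$. Then there are polynomials $p_\nu$ with $0<\delta(p_\nu)\le9n$ for which
$$\frac{L_n-\ell(E(p_\nu))}{\delta(p_\nu)}\to0,$$
the quotients being nonnegative by Theorem Z.

Translate so that the minimum defining $\delta(p_\nu)$ is attained at $0$. Then $|p_\nu(0)|=1$ and the critical points are bounded, so a subsequence converges. By continuity, the lemniscate of the limit has length $L_n$. By Theorem Z, the limit is $(z-b)^n+w$ with $|w|=1$.

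Now translate each $p_\nu$ to remove its $z^{n-1}$ term. Then replace it by $e^{-int}p_\nu(e^{it}z)$, with $t$ chosen to make the constant term negative. These operations preserve both the length and $\delta$, and the resulting polynomials tend to $z^n-1$. This contradicts (21). ∎

## 7. Complements

**Proof of Corollary 3.** Since $E(p)$ is connected, $p^{1/n}$ maps $\{|p|>1\}$ conformally onto $\{|v|>1\}$, with inverse $v+O(1/v)$. A univalent function of this form omits only points of $\overline{D_2}$. So $E(p)$ and the zeros of $p$ lie in $\overline{D_2}$, and by Gauss–Lucas so do the critical points.

It follows that $\delta(p)\le n\log5$, and that $\delta(p)$ is comparable to $\min_{b\in E(p)}\sum_j|\zeta_j-b|$. Since $\sum_j\zeta_j=0$, we have $m|b|\le\sum_j|\zeta_j-b|$. Hence $\delta(p)$ is comparable to $n(\mu+d)$, where
$$\mu=\frac1m\sum_j|\zeta_j|,\qquad d=\operatorname{dist}(0,E(p)).$$

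Let $\rho=\big||p(0)|-1\big|^{1/n}$, and let $w$ be a point of the unit circle nearest to $p(0)$. The product of the roots of $p-w$ has modulus $\rho^n$, so $d\le\rho$. Conversely, if $b\in E(p)$ and $|b|=d$, then
$$\rho^n\le|p(b)-p(0)|\le nd\prod_j(d+|\zeta_j|)\le n(d+\mu)^n .$$
So $\rho\le2(d+\mu)$. Thus $\delta(p)$ is comparable to $\|p\|$, and Theorem 1 applies. ∎

**The logarithm in $\delta$ is needed.** The polynomial $z^{n-1}(z-n)-1$ has $\delta\le\log n$, so its deficit is $O(\log n)$. After centring, however, it has $\|p\|\ge2(n-2)$. So Corollary 3 fails without connectedness, even with $\min(n,\|p\|)$ in place of $\|p\|$.

**The threshold in Theorem 2 must depend on $\Gamma$.** Fix $n\ge3$. Let $p=z^n-nz^{n-2}$ and $Q(u)=\sum_{p(z)=u}|p'(z)|^{-1}$, so that $\ell(p^{-1}(\Gamma))=\int_\Gamma Q\,|du|$.

Near infinity the inverse of $p^{1/n}$ is $h(v)=v+1/v+\cdots$. Parseval's formula for $\sqrt{h'}$ gives
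$$\ell(\{|p|=t\})\ge2\pi t^s\big(1+\tfrac14t^{-4s}\big)$$
for large $t$. Since $\int^\infty t^{-3s}dt=\infty$, for large $\rho$ we have
$$\int_{D_\rho}Q>\int_{D_\rho}|u|^{s-1}=\max_{w\in\mathbb C}\int_{D_\rho}|u-w|^{s-1}.$$

Let $\Gamma_\epsilon$ be the smoothed boundary of a comb filling $D_\rho$, with teeth and gaps of width $\epsilon$. The measures $\epsilon|du|$ on $\Gamma_\epsilon$ converge weakly to area on $D_\rho$. They give mass $O(t)$ to discs of radius $t$, uniformly in $\epsilon$. So their integrals of $|u-w|^{s-1}$ converge uniformly in $w$. As $Q$ is lower semicontinuous, for small $\epsilon$ we get
$$\ell(p^{-1}(\Gamma_\epsilon))>\max_{w\in\Gamma_\epsilon}L_n(\Gamma_\epsilon,w).$$
Thus in each degree $n\ge3$ there is a smooth Jordan curve for which the extremal statement of Theorem 2 fails.
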